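# Improved upper bounds for the Frobenius traces of an abelian variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming GRH, Cojocaru and Wang bounded the number of primes $p\le x$ at which a generic abelian variety of dimension $g$ has Frobenius trace $t$. Under the same hypothesis we improve their bound for every $g$ and $t$. For $g\ge3$ we save a factor $\exp(c\log x/\log\log x)$. For $g=2$, $t=0$ we lower the exponent from $10/11$ to $7/8$. In the remaining cases we save a power of $\log\log x$. We also remove the genericity assumption. With proportionally smaller savings in the exponent, GRH can be replaced by any zero-free half-plane.

## 1. Introduction

Let $A/\mathbb Q$ be an abelian variety of dimension $g$ and conductor $N_A$. For $p\nmid N_A$, let $P_p\in\mathbb Z[X]$ be the characteristic polynomial of Frobenius and $a_p$ its trace. For $t\in\mathbb Z$ put
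$$\pi_A(x,t)=\#\{p\le x:\ p\nmid N_A,\ a_p=t\}.$$
Call $A$ *generic* if its mod $\ell$ Galois image is $\mathrm{GSp}_{2g}(\mathbb F_\ell)$ for all large $\ell$. Write
$$D=\dim \mathrm{GSp}_{2g}=2g^2+g+1,\qquad D_0=D,\qquad D_t=D+1\quad(t\ne0).$$

### Previous results

Under GRH for Dedekind zeta functions, the best bound we know of for generic $A$ is that of Cojocaru and Wang [CW, Theorem 1]:
$$\pi_A(x,t)\ll x^{1-1/D_t}(\log x)^{-1+2/D_t}.\tag{1}$$
It improves [CDSS]. For $g=1$ it is due to Murty, Murty and Saradha [MMS], with Zywina's power of the logarithm [Zy]. For $g=2$ see also [KKW]. An analogue for products of non-CM elliptic curves is in [CW2].

Assuming Artin's holomorphy conjecture as well, Bellaïche [Be, Théorème 20] obtained $\pi_A(x,0)\ll x^{9/10}(\log x)^{-3/5}$ for $g=2$. Stronger exponents are stated under Artin's conjecture in the first preprint version of [Be], and under Artin's conjecture together with a pair correlation conjecture in [CW, Theorem 2]. We assume neither conjecture.

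### New results

For $0<\kappa\le1$ consider the hypothesis

> $\mathrm H(\kappa)$: no Dedekind zeta function vanishes in $\operatorname{Re}s>1-\kappa/2$.

Thus **$\mathrm H(1)$ is GRH**, and one takes $\kappa=1$ to compare with (1). Implied constants may depend on $A$, $t$ and $\kappa$.

**Theorem 1.** *Assume $\mathrm H(\kappa)$ and let $A$ be generic.*

*(a) If $g\ge3$, then, uniformly in $t$,*
$$\pi_A(x,t)\ll x^{1-\kappa/D_t}\exp\Big(-c_t\frac{\log x}{\log\log x}\Big),\qquad c_t=\frac{\kappa^2}{2^{g+1}D_t^2}.$$

*(b) If $g=2$, then*
$$\pi_A(x,0)\ll x^{1-\kappa/8}(\log x)^{-3/4}.$$

*(c) If $g=1$, or if $g=2$ and $t\ne0$, then*
$$\pi_A(x,t)\ll x^{1-\kappa/D_t}(\log x)^{-1+2/D_t}(\log\log x)^{-2\delta/D_t},$$
*where $\delta=1$ for $t\ne0$ and $\delta=1/2$ for $t=0$.*

Under GRH, part (b) replaces $x^{10/11}$ by $x^{7/8}$, and part (a) beats (1) by more than any power of $\log x$. Parts (a) and (c) do not lower the power of $x$ in (1).

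**Theorem 2.** *Assume $\mathrm H(\kappa)$. Let $A/\mathbb Q$ be any abelian variety, fix a prime $\ell$, and let $d\le D$ be the dimension of its $\ell$-adic Galois image. Put $d_0=d$, and $d_t=d+1$ for $t\neq0$. If $t=0$, assume that the primes with $a_p=0$ have density zero. Then*
$$\pi_A(x,t)\ll x^{1-\kappa/d_t}(\log x)^{-1+2/d_t}.$$

The condition for $t=0$ is clearly necessary. For $\kappa=1$, Theorem 2 contains (1) and the corresponding bounds of [CW2]. For $t\ne0$, Serre's general theorem [Se1, Théorème 10] gives the exponent $1-1/(2d)$ under GRH, where we get $1-1/(d+1)$.

**Corollary 3.** *For fixed $t$, the bounds of Theorem 1 hold without the genericity assumption, provided that when $t=0$ the primes with $a_p=0$ have density zero.*

The next statement sharpens [CW, Theorem 3(i)].

**Corollary 4.** *Assume $\mathrm H(\kappa)$ and let $A$ be generic with $g\ge3$. Then $|a_p|>p^{\kappa/D}\exp(c_0\log p/\log\log p)$ for a set of primes of density one.*

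**Removing GRH.** Extending [OAI], a recent preprint of Liu [Liu, Theorem 17.1] gives an absolute constant $B_\flat<1$ such that no Dedekind zeta function vanishes in $\operatorname{Re}s>B_\flat$. Granting that theorem, all the results above hold unconditionally with $\kappa=2(1-B_\flat)$. In particular, $\pi_A(x,t)$ then has a power saving for every $A$ and every $t\ne0$, whereas the unconditional bounds of [CDSS] save a power of $\log x$. We have not verified Liu's theorem, and no proof below uses it.

### Method

We majorize the condition $a_p=t$ by combinations of monomial characters and estimate an $L^1$ norm of the coefficients. This norm is a variant of Bellaïche's Littlewood norm [Be] that does not need Artin's conjecture. Bellaïche also observed that Cauchy–Schwarz is wasteful for trace zero in $\mathrm{GSp}_4$. Borel subgroups and auxiliary split primes come from [MMS] and [CW], and the smoothing comes from [Zy].

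The main new idea is in (a). Modulo $\ell^2$, the Fourier transform of any function of the trace vanishes on a positive proportion of the characters of the diagonal torus. This saves a constant factor, and we multiply the savings over about $\log x/\log\log x$ primes $\ell$.

By dyadic summation, it suffices to prove each bound for the primes in $(x,2x]$ with $x$ large. We assume $\mathrm H(\kappa)$ throughout.

## 2. Preliminaries

For a class function $F$ on a finite group $G$, let $\langle F\rangle$ be its mean, and set
$$\|F\|=\inf\Big\{\sum_i|b_i|\,[G:H_i]\ :\ F=\sum_i b_i\operatorname{Ind}_{H_i}^G\psi_i\Big\}.$$
Here $b_i\in\mathbb C$ and the $\psi_i$ are one-dimensional characters of subgroups $H_i$. This norm is finite by Artin's induction theorem. It does not increase under inflation, and $\|F_1\otimes F_2\|\le\|F_1\|\|F_2\|$ on a direct product.

Now let $G=\operatorname{Gal}(L/\mathbb Q)$, and let $M$ be a positive integer divisible by all ramified primes. Define $\Lambda_F(p^j)$ to be $\log p$ times the mean of $F$ on $\mathrm{Frob}_p^jI_p$, where $I_p$ is the inertia group. Put $\Lambda_F(n)=0$ if $n$ is not a prime power.

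**Lemma 5.** *For $w\in C_c^\infty(0,\infty)$ and $x\ge2$,*
$$\sum_n\Lambda_F(n)w(n/x)=\langle F\rangle\, x\int w+O_w\big(\|F\|\,x^{1-\kappa/2}\log(2M|G|)\big).$$
*In particular, if $F\ge0$, then*
$$\sum_{\substack{x<p\le2x\\p\nmid M}}F(\mathrm{Frob}_p)\ll\frac{\langle F\rangle x+\|F\|\,x^{1-\kappa/2}\log(2M|G|)}{\log x}.\tag{2}$$

*Proof.* By linearity, take $F=\operatorname{Ind}_H^G\psi$ with $\psi$ one-dimensional, and put $h=[G:H]$. We must prove the formula with $h$ in place of $\|F\|$. We have $\sum\Lambda_F(n)n^{-s}=-L'/L(s,\psi)$, where $L(s,\psi)$ is a Hecke $L$-function of $L^H$. Its pole at $1$ has order $\langle F\rangle\in\{0,1\}$.

The zeta function of $L^{\ker\psi}$ is the product of the $L(s,\psi^j)$, all holomorphic away from $1$. Hence the zeros of $L(s,\psi)$ have real part at most $1-\kappa/2$.

Let $\mathfrak q$ be the Artin conductor of $F$, and let $G_i$ be the lower ramification groups at $p$. The standard bound for the different gives
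$$v_p(\mathfrak q)\le 2h\sum_{i\ge0}\frac{|G_i|-1}{|G_0|}\le2h\,(1+v_p(|G|)).$$
So $\log\mathfrak q\le2h\log(M|G|)$.

By [LO, Lemmas 5.4 and 6.2], the number of nontrivial zeros with imaginary part in $[u,u+1]$ and the value $L'/L(-\frac12+iu,\psi)$ are both $O(\log\mathfrak q+h\log(|u|+2))$. The zero at $0$ has order at most $h$. Apply Mellin inversion and move the contour to $\operatorname{Re}s=-\frac12$. The Mellin transform of $w$ decays rapidly in vertical strips, so the formula follows.

For (2), take $w\ge 1_{[1,2]}$ and use positivity. ∎

**Lemma 6.** *Fix $0<\varepsilon<1$. Let $R\in\mathbb Z[X]$ be monic and separable of bounded degree, with $\log|\operatorname{disc}R|\ll\log x$ and with splitting field $E$. Let $x$ be large and $y\ge(\log x)^{(2+\varepsilon)/\kappa}$. Then $R$ splits into distinct linear factors modulo at least a proportion $(1-\varepsilon)/[E:\mathbb Q]$ of the primes in $[y,(1+\varepsilon)y]$.*

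*Proof.* Apply Lemma 5 at scale $y$ to the regular character of $\operatorname{Gal}(E/\mathbb Q)$. Take $M=|\operatorname{disc}R|$ and $0\le w\le1_{[1,1+\varepsilon]}$ with $\int w\ge\varepsilon(1-\varepsilon/2)$.

The error term is $O(y^{1-\kappa/2}\log x)=o(y)$. Proper prime powers and primes dividing $M$ contribute $O(y^{1/2}+\log x)=o(y)$. Any other prime $\ell$ contributes at most $[E:\mathbb Q]\log\ell$ if it splits completely, and $0$ otherwise. Since the interval contains $(1+o(1))\varepsilon y/\log y$ primes, the lemma follows. ∎

Fix a polarization of $A$. In Sections 3–5 all auxiliary primes $\ell$ are large, so the Weil pairing on $T_\ell A$ is perfect. The multiplier $\mu$ is the cyclotomic character, so $\mu(\mathrm{Frob}_p)=p$.

**Lemma 7.** *If $A$ is generic, there is $\ell_0$ such that $\operatorname{Gal}(\mathbb Q(A[m^2])/\mathbb Q)=\mathrm{GSp}_{2g}(\mathbb Z/m^2)$ for every squarefree $m$ whose prime factors exceed $\ell_0$.*

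*Proof.* This is standard. For $\ell\ge5$, no proper subgroup of $S_\ell=\mathrm{Sp}_{2g}(\mathbb Z/\ell^2)$ surjects onto the perfect group $\mathrm{Sp}_{2g}(\mathbb F_\ell)$; see [Se2, IV-23] for $g=1$ and [LSTX] for $g\ge2$. Hence $S_\ell$ is perfect, and its only simple quotient is $\mathrm{PSp}_{2g}(\mathbb F_\ell)$.

By the same fact, the commutator subgroup of the Galois image surjects onto each $S_\ell$ with $\ell\mid m$. By Goursat's lemma it equals $\prod_{\ell\mid m}S_\ell$. Finally, the cyclotomic character is surjective. ∎

## 3. Proof of Theorem 1(b)

Let $G=\mathrm{GSp}_4(\mathbb F_\ell)$. Let $P$ be the stabilizer of a Lagrangian plane $V_0$, so that $[G:P]=(\ell+1)(\ell^2+1)$. The map $\chi(\gamma)=\det(\gamma|V_0)/\mu(\gamma)$ is a surjective homomorphism $P\to\mathbb F_\ell^\times$. Put
$$F_\ell=\operatorname{Ind}_P^G1_{\chi=-1}=\frac1{\ell-1}\sum_{\omega\in\widehat{\mathbb F_\ell^\times}}\omega(-1)\operatorname{Ind}_P^G(\omega\circ\chi).$$
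Then $\langle F_\ell\rangle=1/(\ell-1)$ and $\|F_\ell\|\ll\ell^3$.

The value $F_\ell(\gamma)$ counts the $\gamma$-stable Lagrangian planes on which $\gamma$ has determinant $-\mu(\gamma)$. Any stable plane with this determinant is automatically Lagrangian. Indeed, for a basis $e,f$ of the plane, the symplectic form satisfies
$$\mu(\gamma)(e,f)=(\gamma e,\gamma f)=-\mu(\gamma)(e,f).$$

Suppose $x<p\le2x$ and $a_p=0$. Then
$$P_p(X)=(X^2-p)^2-\Delta X^2$$
for an integer $\Delta=O(p)$. Put $R_p=X^2-\Delta$ if $\Delta\ne0$, and $R_p=X^2-p$ if $\Delta=0$. Suppose that $R_p$ has two distinct roots $\pm u$ in $\mathbb F_\ell$, where $\ell\nmid 2p$.

* If $\Delta\ne0$, then $P_p\equiv(X^2-uX-p)(X^2+uX-p)\pmod\ell$, and the two factors are coprime. Each cuts out a Frobenius-stable plane with determinant $-p$.
* If $\Delta=0$, then eigenvectors for $u$ and $-u$ span a stable plane with determinant $-p$.

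In both cases $F_\ell(\mathrm{Frob}_p)\ge1$.

Take $y=x^{\kappa/8}(\log x)^{-1/4}$. By Lemma 6, for each such $p$ this inequality holds for at least a quarter of the primes $\ell\in[y,3y/2]$. Averaging (2) over $\ell$ gives
$$\#\{x<p\le2x:a_p=0\}\ll\frac{x}{y\log x}+y^3x^{1-\kappa/2}\ll x^{1-\kappa/8}(\log x)^{-3/4}.\qquad∎$$

## 4. Proofs of Theorem 1(a) and Corollary 4

In this section $g\ge3$ and $\sigma=1-2^{1-g}$. Constants in $O(\cdot)$ depend only on $g$.

Let $T\subset B$ be the diagonal torus and the standard Borel subgroup of $\mathrm{GSp}_{2g}$. An element $s\in T$ has diagonal entries $\lambda_i,\lambda_i'$ for $1\le i\le g$, with $\lambda_i\lambda_i'=\mu$.

### 4.1. The differential of the trace

Let $\ell$ be odd. In the coordinates $u_i=\lambda_i+\lambda_i'$, $v_i=\lambda_i-\lambda_i'$, $\nu=4\mu$, we have
$$T_1:=T(\mathbb F_\ell)=\{(u,v,\nu)\in\mathbb F_\ell^g\times\mathbb F_\ell^g\times\mathbb F_\ell^\times:\ u_i^2-v_i^2=\nu\text{ for all }i\}.$$
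For $\tau\in\mathbb F_\ell$ put $H_\tau=\{s\in T_1:\operatorname{tr}s=\tau\}$. Define
$$\Phi:T_1\to\mathbb F_\ell^{g+1},\qquad\Phi(s)=(u_1+\dots+u_g,\ v_1,\dots,v_g).$$

**Lemma 8.**

1. *$|H_\tau|\le\ell^g+O(\ell^{g-1})$ for every $\tau$.*
2. *$|\Phi(H_0)|\le(\frac12+O(\ell^{-1}))\,\ell^g$.*
3. *$|\Phi(T_1)|\le(\sigma+O(\ell^{-1/2}))\,\ell^{g+1}$.*

*Proof.* We first note that
$$\#\Big\{\alpha\in(\mathbb F_\ell^\times)^g:\ \sum\alpha_i=\tau,\ \sum\alpha_i^{-1}=0\Big\}=O(\ell^{g-2}).\tag{3}$$
This holds because the elementary symmetric polynomial of degree $g-1$ restricts to a nonzero polynomial on the hyperplane $\sum\alpha_i=\tau$. Indeed, at $\alpha_g=0$ it becomes $\alpha_1\cdots\alpha_{g-2}(\tau-\alpha_1-\dots-\alpha_{g-2})$, which is nonzero since $g\ge3$.

*Part 1.* The equation of $H_\tau$ is $\sum\lambda_i+\mu\sum\lambda_i^{-1}=\tau$. For given $\lambda$ it has at most one solution $\mu$, unless $\lambda$ lies in the set (3).

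*Part 2.* The involution $(u,v,\nu)\mapsto(-u,v,\nu)$ of $H_0$ preserves $\Phi$ and has $O(\ell)$ fixed points. Now use part 1.

*Part 3.* Let $r(\xi)=|\Phi^{-1}(\xi)|$. We claim that
$$r(\tau,v)\le2^{g-1}\qquad\text{if }\tau\ne0.\tag{4}$$
Consider the product over all $2^g$ choices of signs
$$\Pi(X)=\prod\Big(\tau\pm\sqrt{X+v_1^2}\pm\dots\pm\sqrt{X+v_g^2}\Big)\in\mathbb F_\ell[X].$$
Substitute $X=Y^2$ and expand in $\mathbb F_\ell((1/Y))$. Each square root is an odd series in $Y$, so each factor has constant term $\tau\ne0$. Hence $\Pi\ne0$.

Every solution $(u,\nu)$ over $\overline{\mathbb F}_\ell$ of $u_i^2=v_i^2+\nu$, $\sum u_i=\tau$ has $\Pi(\nu)=0$. So there are finitely many solutions. Eliminating $\nu$ leaves $g-1$ quadrics and a hyperplane, and Bézout's inequality gives (4).

Next we construct many pairs of points with the same image. Choose $\beta\in\mathbb F_\ell^\times$, and $\alpha\in(\mathbb F_\ell^\times)^g$ with $\sum\alpha_i=0$ and $\sum\alpha_i^{-1}\ne0$. By (3) there are $\ell^g+O(\ell^{g-1})$ choices. Put $u_i^\pm=\beta/\alpha_i\pm\alpha_i$. Then
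$$\sum u_i^+=\sum u_i^-\ne0,\qquad(u_i^+)^2-(u_i^-)^2=4\beta.$$
Choose $\nu\notin\{0,4\beta\}$ and $v$ with $v_i^2=(u_i^+)^2-\nu$ for all $i$. Then $(u^+,v,\nu)$ and $(u^-,v,\nu-4\beta)$ are distinct points of $T_1$ with the same image. This ordered pair determines $(\alpha,\beta,\nu,v)$.

For fixed $(\alpha,\beta)$, the number of choices of $(\nu,v)$ is the sum of Legendre symbols
$$\sum_{I\subset\{1,\dots,g\}}\ \sum_{\nu\in\mathbb F_\ell}\left(\frac{\prod_{i\in I}((u_i^+)^2-\nu)}{\ell}\right)+O(1).$$
The empty set contributes $\ell$. For any other $I$ there are two possibilities. If every linear factor occurs an even number of times, the inner sum is nonnegative. Otherwise it is $O(\sqrt\ell)$ by Weil's bound. Therefore
$$\sum_{\xi=(\tau,v),\ \tau\ne0}r(\xi)(r(\xi)-1)\ge(1-O(\ell^{-1/2}))\,\ell^{g+1}.$$
Together with (4), this gives
$$|\Phi(T_1)|=|T_1|-\sum_{\xi\in\Phi(T_1)}(r(\xi)-1)\le\big(1-2^{1-g}+O(\ell^{-1/2})\big)\ell^{g+1}.\qquad∎$$

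### 4.2. Fourier analysis modulo $\ell^2$

Let $T_2=T(\mathbb Z/\ell^2)$, and let $f_t$ be the indicator function of $\operatorname{tr}s=t$ on $T_2$. For a character $\theta$ write $\hat f(\theta)=\langle f\bar\theta\rangle$.

**Lemma 9.**

1. *$\langle f_t\rangle\le(1+O(\ell^{-1}))\,\ell^{-2}$ for all $t$.*
2. *A single set of at most $(\sigma+O(\ell^{-1/2}))\,\ell^{2g+2}$ characters contains the support of every $\hat f_t$.*
3. *The support of $\hat f_0$ has at most $(\frac12+O(\ell^{-1}))\,\ell^{2g}$ elements.*

*Proof.* The kernel $K$ of $T_2\to T_1$ is isomorphic to $\mathbb F_\ell^{g+1}$. The vector $X=(X_0,\dots,X_g)$ corresponds to the element $k(X)$ with entries $1+\ell(X_0\pm X_i)$. Writing $\bar s$ for $s$ modulo $\ell$, we have
$$\operatorname{tr}(s\,k(X))=\operatorname{tr}s+\ell\,\Phi(\bar s)\cdot X.\tag{5}$$

So a point $\bar s\in H_t$ with $\Phi(\bar s)\ne0$ has exactly $\ell^g$ lifts of trace $t$. There are $O(\ell)$ points with $\Phi(\bar s)=0$, and each has $\ell^{g+1}$ lifts in all. Since $g+2\le2g-1$, part 1 follows from Lemma 8(1).

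For a character $\theta$, define $\xi_\theta\in\mathbb F_\ell^{g+1}$ by $\theta(k(X))=e^{2\pi i\,\xi_\theta\cdot X/\ell}$. The function $f_t$ is supported on the cosets $sK$ with $\bar s\in H_t$. On each of these, write
$$f_t=\ell^{-2}\sum_{a\bmod\ell^2}e^{2\pi i\,a(\operatorname{tr}-t)/\ell^2}.$$
By (5), the sum of $f_t\bar\theta$ over $sK$ vanishes unless $\xi_\theta\in\mathbb F_\ell\cdot\Phi(\bar s)$. Also $a\Phi(\bar s)=\Phi(a\bar s)$ for $a\in\mathbb F_\ell^\times$. Thus $\hat f_t(\theta)\ne0$ forces $\xi_\theta\in\Phi(T_1)\cup\{0\}$. Each $\xi$ comes from exactly $(\ell-1)^{g+1}$ characters, so Lemma 8(3) gives part 2.

In the same way, $\hat f_0(\theta)\ne0$ forces $\xi_\theta\in\Phi(H_0)\cup\{0\}$. It also forces $\theta$ to be trivial on the scalars, because $f_0$ is invariant under them. The scalars and $K$ generate a subgroup of index $(\ell-1)^g$. So each $\xi$ comes from at most $(\ell-1)^g$ such characters, and Lemma 8(2) gives part 3. ∎

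### 4.3. Combining many primes

Fix a small $\varepsilon>0$ and let $x$ be large. Put $y=(\log x)^{(2+\varepsilon)/\kappa}$. Let $k$ be an integer with $1\le k\le\log x$, and put $Q=y^{2k}$.

**Proposition 10.** *For every finite set $\mathcal T\subset\mathbb Z$,*
$$\#\{x<p\le2x:a_p\in\mathcal T\}\ll e^{O(\varepsilon k)}(\log x)\Big(\frac{|\mathcal T|\,x}{Q}+|\mathcal T|^{1/2}\sigma^{k/2}Q^{(D-1)/2}x^{1-\kappa/2}\Big),$$
*uniformly in $\mathcal T$ and $k$. For $\mathcal T=\{0\}$ one may replace $D-1$ by $D-2$.*

*Proof.* Let $\mathcal L$ be the set of primes in $[y,(1+\varepsilon)y]$. For each $k$-element subset of $\mathcal L$, let $q$ be the square of the product of its elements. Then $Q\le q\le(1+\varepsilon)^{2k}Q$. By Lemma 7, $G=\mathrm{GSp}_{2g}(\mathbb Z/q)$ is the Galois group of $\mathbb Q(A[q])$.

Let $f$ be the indicator function on $T(\mathbb Z/q)$ of the condition $\operatorname{tr}s\in\mathcal T\bmod q$. Inflate $f$ to $B(\mathbb Z/q)$ and put
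$$F_q=\operatorname{Ind}_{B(\mathbb Z/q)}^Gf\ \ge0.$$

*Mean and norm.* The function $f$ is a sum of at most $|\mathcal T|$ products of local functions $f_t$. By Lemma 9,
$$\langle F_q\rangle=\langle f\rangle\le e^{O(\varepsilon k)}|\mathcal T|/Q,\qquad|\operatorname{supp}\hat f|\le e^{O(\varepsilon k)}\sigma^kQ^{g+1}.$$
The index of $B(\mathbb Z/\ell^2)$ in $\mathrm{GSp}_{2g}(\mathbb Z/\ell^2)$ is $\ell^{2g^2}(1+O(1/\ell))$. By Cauchy–Schwarz and Parseval,
$$\|F_q\|\le[G:B(\mathbb Z/q)]\,\big(|\operatorname{supp}\hat f|\,\langle f\rangle\big)^{1/2}\le e^{O(\varepsilon k)}|\mathcal T|^{1/2}\sigma^{k/2}Q^{g^2+g/2}.$$
Here $g^2+g/2=(D-1)/2$. For $\mathcal T=\{0\}$, Lemma 9(3) and $\frac12\le\sigma$ save a further factor $Q^{1/2}$.

*Values at Frobenius.* Let $x<p\le2x$ with $a_p\in\mathcal T$, and put $W=2^gg!$. Let $R_p$ be the product of the distinct monic irreducible factors of $P_p$. Frobenius acts semisimply on $T_\ell A\otimes\mathbb Q_\ell$, so it is killed by $R_p$. The Weil bounds give $\log|\operatorname{disc}R_p|\ll\log x$. Since $P_p(X)=X^gh(X+p/X)$ with $h\in\mathbb Z[X]$ of degree $g$, the splitting field of $R_p$ has degree at most $W$.

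Call $\ell\in\mathcal L$ *good* if $R_p$ splits into distinct linear factors modulo $\ell$. For good $\ell$, Hensel's lemma decomposes $T_\ell A$ as a direct sum of Frobenius eigenmodules $V_\lambda$. The modules $V_\lambda$ and $V_{\lambda'}$ are orthogonal unless $\lambda\lambda'=p$. As the Weil pairing is perfect, it pairs $V_\lambda$ perfectly with $V_{p/\lambda}$, including when $\lambda^2=p$. Hence $T_\ell A$ has a symplectic basis of eigenvectors.

If all primes dividing $q$ are good, $\mathrm{Frob}_p$ is therefore conjugate in $G$ to some $s\in T(\mathbb Z/q)$. Choosing a Weyl group representative at each of the $k$ primes gives $W^k$ distinct cosets $nB(\mathbb Z/q)$. For each of them, $n^{-1}sn$ is diagonal with trace $a_p$. So $F_q(\mathrm{Frob}_p)\ge W^k$.

By Lemma 6, at least $(1-\varepsilon)|\mathcal L|/W$ primes are good. Since $k=o(|\mathcal L|)$, the proportion of $k$-element subsets consisting of good primes is at least $((1-2\varepsilon)/W)^k$. The factors $W^k$ cancel, and the average of $F_q(\mathrm{Frob}_p)$ over $q$ is at least $(1-2\varepsilon)^k$.

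Finally, average (2) over $q$, taking $M=qN_A$. Since $\log(2M|G|)\ll k\log y\ll(\log x)^2$, the proposition follows. ∎

**Proof of Theorem 1(a).** Take $\mathcal T=\{t\}$, so that the exponent of $Q$ in the second term of Proposition 10 is $(D_t-2)/2$. Let $k$ be the largest integer with $(\sigma y^{2D_t})^k\le x^\kappa$. Then
$$k\sim\frac{\kappa^2\log x}{(4+2\varepsilon)D_t\log\log x},\qquad\sigma^kQ^{D_t}\le x^\kappa,\qquad Q\ge y^{-2}\sigma^{-k/D_t}x^{\kappa/D_t}.\tag{6}$$
By the middle inequality, the second term in Proposition 10 is at most the first. Since $y^2\log x=e^{o(k)}$, the count is
$$\ll x^{1-\kappa/D_t}\exp\Big(-\Big(\frac{\log(1/\sigma)}{D_t}-O(\varepsilon)\Big)k\Big).$$
The inequality $\log(1/\sigma)>2^{1-g}$ is strict, so a sufficiently small $\varepsilon$ gives the stated constant $c_t$. ∎

**Proof of Corollary 4.** Choose $k$ as in (6) with $D_t=D$. The exceptional primes in $(x,2x]$ have traces in a set $\mathcal T$ with
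$$|\mathcal T|\ll x^{\kappa/D}\exp(c_0\log x/\log\log x).$$
By (6), $|\mathcal T|/Q\le e^{-(\eta-O(\varepsilon))k}$, where $\eta=(\log(1/\sigma)-2^{1-g})/D>0$. For small $\varepsilon$, Proposition 10 bounds the number of these primes by
$$\ll e^{O(\varepsilon k)}\,(|\mathcal T|/Q)^{1/2}\,x\log x=o(x/\log x).\qquad∎$$

## 5. Proof of Theorem 1(c)

**Lemma 11.** *Suppose $t\ne0$ or $g=1$, and let $\ell>\max(2,|t|)$. Let $C$ be the set of elements of trace $t$ in $G=\mathrm{GSp}_{2g}(\mathbb Z/\ell^2)$. Then*
$$\langle1_C\rangle=\ell^{-2}(1+O(\ell^{-2})),\qquad\|1_C\|\le\ell^{D_t-2}\big(1-\delta/\ell+O(\ell^{-2})\big).$$

*Proof.* Let $K$ be the kernel of reduction modulo $\ell$; it is abelian. Let $Z$ be trivial if $t\ne0$, and the group of scalars if $t=0$. Put $N=ZK$. Let $\bar C\subset G/N$ be the image of the set where $\operatorname{tr}\equiv t\pmod\ell$.

Take a conjugacy class $\mathcal O\subset\bar C$ and an element $\gamma\in G$ above it. The map
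$$\phi(k)=\operatorname{tr}(\gamma k)-\operatorname{tr}\gamma=\operatorname{tr}(\gamma(k-1))$$
is a homomorphism $K\to\ell\mathbb Z/\ell^2\mathbb Z$, invariant under conjugation by $\gamma$. It is onto: take $k=1+\ell$ if $t\ne0$, and $k=1+\ell\gamma^{-1}$ if $g=1$. So we may assume $\gamma\in C$.

Then $C\cap\gamma N=\gamma N_0$, where $N_0=Z\ker\phi$ has index $\ell$ in $N$. In particular,
$$\langle1_C\rangle=\frac{|\bar C|}{\ell\,|G/N|}.$$

Put $H=\langle\gamma\rangle N$. By the invariance of $\phi$, the subgroup $N_0$ is normal in $H$ and $H/N_0$ is abelian. Hence $1_{\gamma N_0}$ is the average of $\overline{\psi(\gamma)}\psi$ over the characters $\psi$ of $H/N_0$. The characters trivial on $N$ make up a proportion $1/\ell$, and they contribute $\ell^{-1}1_{\gamma N}$.

Regard $1_{\mathcal O}$ as a function on $G$. For every class function $f$ on $G$,
$$\operatorname{Ind}_H^G(f\,1_{\gamma N})=\frac{[G:H]}{|\mathcal O|}\,f\,1_{\mathcal O}.$$
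Taking $f=1_C$ and $f=1_C-\ell^{-1}$ gives
$$\|1_C1_{\mathcal O}\|\le|\mathcal O|,\qquad\|(1_C-\ell^{-1})1_{\mathcal O}\|\le(1-\ell^{-1})|\mathcal O|.\tag{7}$$

Suppose $t\ne0$. Then (7) gives $\|1_C\|\le|\bar C|$. By [CDSS, (9)], $|\bar C|/|\mathrm{GSp}_{2g}(\mathbb F_\ell)|=\ell^{-1}+O(\ell^{-3})$. Also $|\mathrm{GSp}_{2g}(\mathbb F_\ell)|\le\ell^D(1-1/\ell)$. Both claims follow.

Suppose $t=0$ and $g=1$. Then $G/N=\mathrm{PGL}_2(\mathbb F_\ell)$, and $\bar C$ consists of the two classes $\mathcal O_\pm$ of involutions, of sizes $\ell(\ell\pm1)/2$. This gives the mean. For the split class, $1_{\mathcal O_+}=\frac12\operatorname{Ind}_B^{G/N}1_{\chi=-1}$, where $\chi$ is the ratio of the diagonal entries on the Borel subgroup $B$. So $\|1_{\mathcal O_+}\|\le(\ell+1)/2$, and (7) gives
$$\|1_C\|\le|\mathcal O_-|+(1-\ell^{-1})|\mathcal O_+|+\frac{\ell+1}{2\ell}=\ell^2-\frac\ell2+O(1).\qquad∎$$

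Enlarge $\ell_0$ in Lemma 7 so that $\ell_0>\max(2,|t|)$. Define $Y$ by
$$Y^{D_t}=x^{\kappa/2}(\log\log x)^\delta/\log x.$$
Let $m_0$ be the product of the primes in $(\ell_0,\frac13\log Y]$, so that $m_0\le Y^{1/2}$ for large $x$. Multiply $m_0$ by a prime in $[Y/m_0,2Y/m_0]$ to get a squarefree integer $m\in[Y,2Y]$.

Let $F$ be the indicator function of trace $t$ on $\mathrm{GSp}_{2g}(\mathbb Z/m^2)$. By Lemma 11 and Mertens' theorem,
$$\langle F\rangle\ll Y^{-2},\qquad\|F\|\ll Y^{D_t-2}(\log\log x)^{-\delta}.$$
By Lemma 7 and (2), the number of $p\in(x,2x]$ with $a_p=t$ is $\ll x/(Y^2\log x)$. This is the bound in (c). ∎

## 6. Arbitrary abelian varieties

The next lemma shows that in an $\ell$-adic Lie extension, dispensing with Artin's conjecture costs only a constant factor. Its group-theoretic step is the classical argument for primitive linear groups, going back to Blichfeldt and P. Hall.

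**Lemma 12.** *Fix $\ell$ and $n$. There is a constant $b$ such that $\|\chi\|\le b\,\chi(1)$ for every irreducible character $\chi$ of every finite continuous quotient $G$ of a closed subgroup of $\mathrm{GL}_n(\mathbb Z_\ell)$.*

*Proof.* The congruence subgroup of level $\ell^2$ is a normal pro-$\ell$ subgroup of some finite index $b_0$. Each of its closed subgroups is topologically generated by $n^2$ elements [DDMS, Theorems 3.8 and 5.2]. So every subquotient of $G$ has a normal $\ell$-subgroup of index at most $b_0$ that is generated by $n^2$ elements.

Write $\chi=\operatorname{Ind}_H^G\varphi$ with $H$ minimal, and let $J$ be the image of $H$ in the representation with character $\varphi$. This representation is irreducible and primitive. By Clifford's theorem, every abelian normal subgroup of $J$ consists of scalars. Let $P\trianglelefteq J$ be an $\ell$-subgroup as above.

If $P$ had nilpotency class $c\ge3$, the $(c-1)$st term of its lower central series would be abelian, normal in $J$ and noncentral. So $c\le2$, and the commutator on $P$ is bimultiplicative.

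Let $\ell^a$ be the exponent of the abelian group $P/Z(P)$. If $a\ge2$, then
$$[u^{\ell^{a-1}},v^{\ell^{a-1}}]=[u^{\ell^{2a-2}},v]=1\qquad(u,v\in P).$$
The $\ell^{a-1}$th powers would then generate a noncentral abelian normal subgroup of $J$. So $a\le1$ and $|P/Z(P)|\le\ell^{n^2}$. Since $Z(P)$ consists of scalars, the projective image $\bar H$ of $H$ has order at most $b_0\ell^{n^2}$.

By Artin's induction theorem, $1=\sum_Ee_E\operatorname{Ind}_E^{\bar H}1$ with $e_E\in\mathbb Q$, where $E$ runs over the cyclic subgroups of $\bar H$. Only finitely many groups $\bar H$ occur, so we may assume $\sum|e_E|[\bar H:E]\le b$, with $b$ depending only on $\ell$ and $n$.

Let $H_E\subset H$ be the preimage of $E$. Inflating to $H$, multiplying by $\varphi$ and inducing to $G$ gives
$$\chi=\sum_Ee_E\operatorname{Ind}_{H_E}^G(\varphi|_{H_E}).$$
The image of $H_E$ in $J$ is cyclic modulo scalars, hence abelian. So $\varphi|_{H_E}$ is a sum of $\varphi(1)$ one-dimensional characters. Therefore $\|\chi\|\le b\,[G:H]\varphi(1)=b\,\chi(1)$. ∎

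**Proposition 13.** *Let $\rho:\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_n(\mathbb Z_\ell)$ be continuous and ramified at finitely many primes, with image $\Gamma$ of dimension $e$. Suppose that $C=\{\gamma\in\Gamma:\operatorname{tr}\gamma=t\}$ has empty interior in $\Gamma$. Then*
$$\#\{p\le x\text{ unramified}:\ \rho(\mathrm{Frob}_p)\in C\}\ll_{\rho,t,\kappa} x^{1-\kappa/(e+1)}(\log x)^{-1+2/(e+1)}.$$

*Proof.* If $e=0$, then $C$ is empty. Otherwise $C$ is a closed analytic subspace of dimension at most $e-1$. For a power $q$ of $\ell$, let $\Gamma_q$ and $C_q$ be the reductions modulo $q$. By [Se1, §3, Théorèmes 8 and 9],
$$|\Gamma_q|\asymp q^e,\qquad|C_q|\ll q^{e-1}.$$
Write $1_{C_q}=\sum_\chi\alpha_\chi\chi$ in terms of irreducible characters. We have $\sum|\alpha_\chi|^2=|C_q|/|\Gamma_q|$ and $\sum\chi(1)^2=|\Gamma_q|$. Lemma 12 and Cauchy–Schwarz give
$$\|1_{C_q}\|\le b\sum_\chi|\alpha_\chi|\chi(1)\le b\,|C_q|^{1/2}.$$
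For $q\le x$, (2) now bounds the count in $(x,2x]$ by
$$\ll\frac{x}{q\log x}+q^{(e-1)/2}x^{1-\kappa/2}.$$
Take $q\asymp(x^\kappa/\log^2x)^{1/(e+1)}$. ∎

**Proof of Theorem 2.** By Bogomolov's theorem [Bo], the $\ell$-adic image $\Gamma$ of $A$ contains an open subgroup of the scalars $\mathbb Z_\ell^\times$.

If $t\ne0$, multiplying by scalars close to $1$ shows that $\{\operatorname{tr}=t\}$ has empty interior. Apply Proposition 13 with $e=d$.

If $t=0$, use the adjoint representation on $\operatorname{End}(T_\ell A)$, whose image has dimension $d-1$. Its trace is
$$\operatorname{tr}\gamma\cdot\operatorname{tr}\gamma^{-1}=(\operatorname{tr}\gamma)^2/\mu(\gamma),$$
which vanishes exactly when $\operatorname{tr}\gamma=0$. If the zero set had an interior point, Chebotarev's theorem would give $a_p=0$ for a positive proportion of primes. So Proposition 13 applies with $e=d-1$. ∎

**Proof of Corollary 3.** Suppose first that $d=D$ for every $\ell$, so that every $\ell$-adic monodromy group is $\mathrm{GSp}_{2g}$. By Wintenberger [Wi, Théorème 2] or Hui and Larsen [HL, Theorem 1.3], the projective mod $\ell$ image then contains $\mathrm{PSp}_{2g}(\mathbb F_\ell)$ for all large $\ell$. Taking commutators and using the surjectivity of the cyclotomic character, we find that $A$ is generic. So Theorem 1 applies.

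Otherwise $d\le D-1$ for some $\ell$. Then Theorem 2 gives a smaller power of $x$ than (a) or (c) requires.

It remains to treat (b) in this case. By the theorems of Faltings and Bogomolov, the Lie algebra of $\Gamma$ is the sum of the scalars and a proper reductive subalgebra of $\mathfrak{sp}_4$ acting semisimply. This subalgebra has rank at most $2$. It is not of type $A_2$, since $\mathfrak{sl}_3$ has no faithful self-dual representation of dimension $4$. So it has dimension at most $6$, and $d\le7$. Theorem 2 then gives an exponent at most $1-\kappa/7<1-\kappa/8$. ∎
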